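\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Contact surgery from an explicit plug}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Conway and Etnyre's theorem that isotropic and coisotropic surgeries produce every closed contact manifold from the standard sphere. The proof is the same in all dimensions and uses no overtwisted contact structures, loose Legendrians or convex hypersurface approximation. Its main step is a plug written down by a single formula. The existence of symplectic caps follows as well.
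\end{abstract}

\maketitle

\section{Introduction}
Ding and Geiges \cite{DG} showed that every closed contact $3$--manifold has a Legendrian $(\pm1)$--surgery presentation. Conway and Etnyre \cite{ConEt} extended this to all dimensions, and the purpose of this note is to give an elementary proof of their theorem. Throughout, $n\geq 2$, and contact structures are co-oriented.

\begin{theorem}[Conway and Etnyre 2020, \cite{ConEt}]\label{main}
For every closed contact manifold $(M^{2n-1},\xi)$ there is a finite sequence of contact surgeries, on isotropic and coisotropic spheres, that turns $(S^{2n-1},\xi_{std})$ into $(M,\xi)$.
\end{theorem}

The idea is to read the surgeries off a flow. A $1$--form on a $2n$--manifold has a characteristic vector field, whose transversals are contact manifolds. If this field is gradient-like for a Morse function, then passing a critical point is a contact surgery. Classical results provide a manifold bounded by $M$ and a $1$--form on it that is locally of the right kind, but whose flow may be recurrent. We destroy the recurrence by inserting plugs of the form
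\[
\alpha+d(Pu)+Qu\,ds \qquad\text{on } \R^{2n-1}\times\R,
\]
where $\alpha$ is the standard contact form, $u$ is the real part of a theta function, and $P$ and $Q$ are compactly supported functions.

\begin{remark}
The proof in \cite{ConEt} rests on the classification of overtwisted contact structures \cite{BEM}, the overtwistedness of $(+1)$--surgery on loose Legendrians \cite{CMP}, the existence theorem for Weinstein structures \cite{CE}, and the maximal almost contact manifold of \cite{BCS}. Dimension $3$ is handled separately, by \cite{EH}. Lazarev's independent work \cite{Laz} also relies on \cite{BEM} and \cite{BCS}.

We use none of these results. Besides Morse theory and Weinstein's handles, the proof of Theorem~\ref{main} needs two theorems from the 1960s: the vanishing of complex bordism in odd degrees, and Gromov's $h$--principle near a submanifold of positive codimension. Some form of the first cannot be avoided, since the traces of contact surgeries are stably complex.
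\end{remark}

\begin{remark}
Making a characteristic foliation gradient-like by inserting plugs along transverse balls is the strategy of Honda and Huang's convex approximation theorem \cite{BCHH} and of its simplification by Eliashberg and Pancholi \cite{EP}. Plugs themselves go back to Wilson \cite{Wilson}. The closest result to our Proposition~\ref{zigzag} is due to Breen \cite{Breen}, who deduced from the approximation theorem that closed stably almost complex manifolds have folded Weinstein structures.

We do not use the approximation theorem. The hard part of its proofs is the construction of a plug, by mushrooms and open books in \cite{BCHH} and by induction on the dimension in \cite{EP}. The contribution of this note is to replace that construction, for the purposes of surgery, by the formula above. Obtaining a gradient-like contact vector field from a holomorphic function, as we do in Lemma~\ref{theta}, is an idea from Giroux's work on open books \cite{Gi02}.
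\end{remark}

The same argument recovers the other main result of \cite{ConEt}. Here blow-ups are performed at points.

\begin{theorem}[\cite{ConEt}, see also \cite{Laz}]\label{caps}
Every closed contact manifold is the concave boundary of infinitely many compact symplectic manifolds, no two of which are related by blow-ups and blow-downs.
\end{theorem}

\section{Background}

\subsection{Weinstein cobordisms and contact surgery}
A \emph{Weinstein cobordism} is a compact cobordism with a $1$--form $\lambda$ and a Morse function, such that the two ends are the lowest and highest level sets and are regular, $d\lambda$ is symplectic, and the Liouville field of $\lambda$ is gradient-like. If there is exactly one critical point, then the upper end $N'$ is obtained from the lower end $N$ by attaching one Weinstein handle, of some index $k\leq n$; see \cite{Weinstein} and \cite[Chapters~11--12]{CE}. In this case we write $N\to N'$.

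For $k\geq1$ the handle is attached along a framed isotropic $S^{k-1}$, and passing from $N$ to $N'$ is \emph{isotropic surgery}. The inverse operation, performed on the belt sphere $S^{2n-k-1}\subset N'$, is \emph{coisotropic surgery}. These are the operations of \cite[Section~3.3]{ConEt}. For $k=0$, the manifold $N'$ is the disjoint union of $N$ and a standard sphere.

\subsection{Characteristic vector fields}
Let $\beta$ be a $1$--form on a $2n$--manifold $X$ with volume form $\Omega$. Define the \emph{characteristic vector field} $Z$ and a function $\mu$ by
\[
\iota_Z\Omega=\beta\wedge(d\beta)^{n-1},\qquad (d\beta)^n=n\mu\,\Omega .
\]
Where $\mu\neq0$, the Liouville field of $\beta$ is $Z/\mu$, so $\beta(Z)=0$ and $\iota_Zd\beta=\mu\beta$. These identities are algebraic in $(\beta,d\beta)$, so they hold everywhere, and $\mathcal{L}_Z\beta=\mu\beta$. We will use two standard properties.
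\begin{enumerate}
\item[(i)] The form $\beta$ is contact on every hypersurface $D$ transverse to $Z$. In a flow box $D\times I$, it is a positive function times the pull-back of $\beta|_D$.
\item[(ii)] Replacing $\beta$ by $e^h\beta$ replaces $Z$ by $e^{nh}Z$ and $\mu$ by $e^{nh}(\mu+dh(Z))$.
\end{enumerate}
By a \emph{transverse ball} we mean a closed ball in a Darboux chart of a transverse hypersurface. A \emph{broken trajectory} is a path made of finitely many arcs of trajectories, followed in the direction of $Z$, where consecutive arcs may be joined at a zero to which both converge.

\begin{definition}
The form $\beta$ is \emph{admissible} if every zero of $Z$ is hyperbolic and has $\mu\neq0$. It is \emph{tame} if, in addition,
\begin{enumerate}
\item[(T1)] every trajectory that stays in $X$ for all positive, or all negative, time converges in that direction to a zero, and
\item[(T2)] no nonconstant broken trajectory is closed.
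\end{enumerate}
\end{definition}

By (ii), both notions are unchanged when $\beta$ is multiplied by a positive function. We recall a basic fact of Morse theory that goes back to Smale \cite{Smale}; for this formulation see \cite[Lemma~2.1]{EP}.

\begin{theorem}\label{lyapunov}
A vector field on a closed manifold that has hyperbolic zeros and satisfies \textup{(T1)} and \textup{(T2)} is gradient-like for a Morse function.
\end{theorem}

The next lemma is a variant of Giroux's convexity criterion \cite{Gi91}; compare \cite[Section~2]{BCHH}.

\begin{lemma}\label{readoff}
Let $\beta$ be a tame form on a compact manifold $X$, with $Z$ pointing out along $\partial X$. Then there are contact manifolds $\emptyset=N_0,N_1,\dots,N_k=\partial X$ such that for each $j$ either $N_{j-1}\to N_j$ or $N_j\to N_{j-1}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{lyapunov} to the double of $X$, with $-Z$ on the second half, and let $\phi$ be the restriction of the resulting function to $X$. On a collar in which $Z$ is a positive multiple of $\partial_s$, interpolate from $\phi$ to $s$ plus a large constant. This keeps $d\phi(Z)>0$ and makes $\partial X$ the top level. Adding small constants near the zeros makes the critical values distinct. Now cut $X$ along regular levels $N_j$ into pieces that contain one zero each. The $N_j$ are contact by (i).

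On a given piece let $\sigma=\pm1$ be the sign of $\mu$ at the zero. Since $d\phi(Z)>0$ away from the zero, $\mu+\sigma\Lambda\, d\phi(Z)$ has sign $\sigma$ on the whole piece once $\Lambda$ is large. By (ii), $e^{\sigma\Lambda\phi}\beta$ is then a Liouville form whose Liouville field is a positive multiple of $\sigma Z$. Together with $\sigma\phi$, it makes the piece a Weinstein cobordism, directed upwards if $\sigma=1$ and downwards if $\sigma=-1$.
\end{proof}

\subsection{Admissible forms}
We quote the two classical theorems mentioned in the introduction.

\begin{theorem}[Milnor 1960 and Novikov 1962, \cite{Milnor,Novikov}]\label{MN}
A closed odd-dimensional manifold with a stable complex structure bounds a compact manifold over which this structure extends.
\end{theorem}

\begin{theorem}[Gromov 1969, \cite{Gromov}; see {\cite[Sections~7.2 and~10.3]{EM}}]\label{gromov}
Let $\eta$ and $\omega$ be a $1$--form and a $2$--form on a $(2n+1)$--manifold, with $\eta\wedge\omega^n$ nowhere zero. Let $A$ be a compact submanifold of positive codimension, and suppose $\omega=d\eta$ near $\partial A$. Then some neighborhood of $A$ carries a contact form that equals $\eta$ near $\partial A$.
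\end{theorem}

\begin{lemma}\label{admissible}
Every closed contact manifold $(M,\ker\alpha_M)$ bounds a compact manifold $X$ with an admissible form $\beta$ that equals $e^s\alpha_M$ on a collar $(-1,0]\times M$. In particular, $Z$ points out along $\partial X$.
\end{lemma}

\begin{proof}
Theorem~\ref{MN} gives $X$ and an orthogonal complex structure $J$ on $TX\oplus\R^{2k}$, with $k\geq1$, which on the collar is the sum of one compatible with $d(e^s\alpha_M)$ and the standard one. Let $e$ be the last basis vector of $\R^{2k}$. Then $Je$ is a section of a bundle of $(2n+2k-2)$--spheres. If $k\geq2$ these have dimension greater than $\dim X$, so we can make $Je$ standard by a homotopy relative to the collar and split off a copy of $\C$. Thus we may take $k=1$.

The complex tangencies of $TX\oplus\R\subset TX\oplus\R^2$ now form a co-oriented complex hyperplane field on $X\times\R$. This gives forms with $\eta\wedge\omega^n\neq0$, which over the collar are $\eta=dt$ and $\omega=d(e^s\alpha_M)$. Adding a cut-off multiple of $e^s\alpha_M$ to $\eta$ does not change $\eta\wedge\omega^n$, so we may assume $\eta=dt+e^s\alpha_M$ near $\partial X\times\R$. Extend the collar slightly and apply Theorem~\ref{gromov} to $A=X\times\{0\}$. Let $\beta$ be the restriction of the resulting contact form to $A$.

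Where $\beta\neq0$, its kernel is a hyperplane in the contact distribution, so $Z\neq0$. Where $\beta=0$, the contact distribution is $TX$, so $\mu\neq0$. The same holds for any small perturbation of $\beta$, because the contact condition is open. Perturb $\beta$ in the interior to be transverse to the zero section. At each zero the Liouville field has linearization $\frac12I+T$, where $T$ is the Hamiltonian field of a quadratic form. Adding to $\beta$ a small multiple of the differential of this quadratic form, cut off away from the zero, replaces $T$ by $(1+\delta)T$. For small $\delta\neq0$ the zero is then hyperbolic.
\end{proof}

\section{The plug}
Put $m=n-1$, and let $H=\R^m\times\R^m\times\R$ carry the contact form and metric
\[
\alpha=dz+\sum y_j\,dx_j,\qquad \alpha^2+\sum(dx_j^2+dy_j^2).
\]
A function on $H$ is \emph{periodic} if it is invariant under a cocompact group of diffeomorphisms preserving $\alpha$, the $dx_j$ and the $dy_j$.

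\subsection{A contact gradient}

\begin{lemma}\label{theta}
There is a periodic function $f=u+iv$ on $H$, with $|f|\leq1$, such that $v$ is Morse, $0$ is a regular value of $v$, and the gradient $V$ of $v$ satisfies
\begin{equation}\label{V}
\alpha(V)=u,\qquad \iota_Vd\alpha=-du-v\alpha,\qquad \partial_zu=-v.
\end{equation}
\end{lemma}

\begin{proof}
The fields $\partial_z$, $A_j=\partial_{x_j}-y_j\partial_z$ and $B_j=\partial_{y_j}$ form the orthonormal frame dual to $\alpha,dx_j,dy_j$. For $k\in\Z^m$, the function
\[
e_k=\exp\left(i(z+k\cdot x)-\tfrac12|y-k|^2\right)
\]
solves the equations $\partial_zf=if$ and $A_jf=iB_jf$. For any solution $f=u+iv$ we have $\partial_zu=-v$, $\alpha(V)=\partial_zv=u$, and
\[
\iota_Vd\alpha=\sum (B_jv\,dx_j-A_jv\,dy_j)=-\sum(A_ju\,dx_j+B_ju\,dy_j)=-du-v\alpha ,
\]
which is \eqref{V}.

For $b\in\Z^m$, the map $\tau_b(x,y,z)=(x,y+b,z-b\cdot x)$ preserves the frame, and $e_k\circ\tau_b=e_{k-b}$. Fix an integer $\nu>0$, and let $\mathcal F$ be the finite-dimensional complex vector space spanned by the theta series
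\[
f_a=\sum_{k\in a+\nu\Z^m}e_k,\qquad a\in\Z^m .
\]
Its elements are solutions. They are periodic, being invariant under $\tau_b$ for $b\in\nu\Z^m$ and under translation by $2\pi$ in $z$ and in each $x_j$.

We claim that for large $\nu$ the map $f\mapsto(f,B_1f,\dots,B_mf)(w)$ from $\mathcal F$ to $\C^{m+1}$ is onto at every $w\in H$. Every $\tau_b$ preserves $\mathcal F$, so we may assume that $w$ has $y\in[0,1]^m$. As $\nu\to\infty$, the image of $f_a$ tends to $e_a(w)\,(1,a-y)$, uniformly in such $w$. Let $a$ run through $0$ and the $m$ standard basis vectors. The determinant of the limits has modulus $\prod|e_a(w)|$, which is bounded away from zero. This proves the claim.

Since $\partial_zv=u$ and $A_jv=B_ju$, the claim says that $v(w)$ and $dv(w)$ can be prescribed freely within $\mathcal F$. By Sard's theorem, for almost every $f\in\mathcal F$ the function $v$ is Morse and has $0$ as a regular value. Scale such an $f$ so that $|f|\leq1$.
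\end{proof}

Fix this $f$, and note that $|u|\leq|V|$. By periodicity, the set $\Sigma$ of critical values of $v$ is finite, and there is a $c>0$ with
\begin{equation}\label{bounds}
v^2+|V|^2\geq c,\qquad |V|^2\geq c\,\dist(v,\Sigma).
\end{equation}
The first inequality holds because $0\notin\Sigma$, and the second because $v$ is Morse.

\subsection{Construction of the plug}
We give $H\times\R$ the product metric and the volume form $\Omega=ds\wedge\alpha\wedge(d\alpha)^m$, so that $\alpha$ has characteristic field $\partial_s$. We call the direction of $H$ \emph{horizontal}.

\begin{proposition}\label{plug}
Let $D\subset H$ be a closed ball, $E\subset\Int D$ a compact set, and $\epsilon>0$. For some $L$ there is a tame form $\beta$ on $D\times[-L,L]$, equal to $\alpha$ near the boundary, with the following property: if a broken trajectory runs from $(w,-L)$ to $(w',L)$, then $w\notin E$ and $\dist(w,w')<\epsilon$.
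\end{proposition}

In the plug, trajectories will drift horizontally down the gradient of $v$. As $v$ is bounded, they move only a bounded distance, which becomes small after a change of scale. Meanwhile the vertical motion is reversed along a graph over $E$, which acts as a wall.

\begin{proof}
\textbf{The form.} Let $\omega=d\alpha+du\wedge ds$. For a $1$--form $\eta$, define $Z_\eta$ by $\iota_{Z_\eta}\Omega=\eta\wedge\omega^m$. By periodicity, $|Z_\eta|\leq C_0|\eta|$ for some constant $C_0$. Put $\kappa_0=1/(8C_0)$, and use \eqref{bounds} to choose $K$ with
\begin{equation}\label{K}
K\left(\kappa_0v^2+\tfrac12|V|^2\right)>2 \quad\text{on } H.
\end{equation}
Choose a compactly supported function $p(s)$ with $|p'|\leq1$ and $p(s)=-s$ on $[-K,K]$. Choose $L$ with $\supp p\subset(-L+1,L-1)$, and a function $q(s)$ supported in $(-L,L)$ and equal to $1$ on $[-L+1,L-1]$. Finally, choose $\chi_1,\chi_2\colon H\to[0,1]$ supported in $\Int D$, with $\chi_1=1$ near $E$ and $\chi_2=1$ near $\supp\chi_1$.

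For $r\geq1$, the dilation $(x,y,z)\mapsto(rx,ry,r^2z)$ multiplies $\alpha$ by $r^2$ and multiplies lengths by at least $r$. We may therefore replace $D,E,\chi_1,\chi_2$ by their images and $\epsilon$ by $r\epsilon$, keeping $f,p,q$ fixed. Taking $r$ large makes the $|d\chi_i|$ as small as we like, and makes the three numbers
\begin{equation}\label{large}
\epsilon,\qquad \dist(E,\{\chi_1\neq1\}),\qquad \dist(\supp\chi_1,\{\chi_2\neq1\})
\end{equation}
as large as we like. For $\kappa\in[\kappa_0,2\kappa_0]$, set
\[
\beta=\alpha+d(Pu)+Qu\,ds,\qquad P=\kappa\chi_1p,\quad Q=\chi_2q .
\]
For large $r$ we have $|dP|\leq4\kappa_0$, and hence $|Z_{dP}|\leq\frac12$. Also $\beta$ and $d\beta$ are bounded independently of $r$ and $\kappa$, so $|Z|\leq C_1$ for a constant $C_1$ independent of both.

\smallskip\noindent
\textbf{The vector field.} Outside $\supp P$, the form $\beta$ restricts to $\alpha$ on each horizontal slice, so $ds(Z)=1$. The set $\supp P$ lies in
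\[
G=\Int\{\chi_2=1\}\times[-L+1,L-1],
\]
where $d\beta=\omega$ and $\beta=(\alpha+u\,ds)+P\,du+u\,dP$. From \eqref{V} we get
\begin{align*}
(\alpha+u\,ds)\wedge\omega^m&=\alpha\wedge(d\alpha)^m+ds\wedge\left(u(d\alpha)^m+m\,\alpha\wedge du\wedge(d\alpha)^{m-1}\right)=\iota_{\partial_s-V}\Omega,\\
du\wedge\omega^m&=-v\,\alpha\wedge(d\alpha)^m=\iota_{-v\partial_s}\Omega,
\end{align*}
and $\omega^n=nv\,\Omega$. So on $G$ we have $\mu=v$ and
\begin{equation}\label{Z}
Z=(1-Pv)\,\partial_s-V+uZ_{dP}.
\end{equation}
The last term has length at most $\frac12|u|\leq\frac12\min(1,|V|)$. Writing $Z^H$ for the horizontal part of $Z$, we conclude that on $G$
\begin{equation}\label{est}
|Z^H+V|\leq\tfrac12|V|,\qquad dv(Z)\leq-\tfrac12|V|^2,\qquad ds(Z)\leq2-Pv .
\end{equation}

\smallskip\noindent
\textbf{Displacement.} Along a broken trajectory in $G$, the function $v$ is nonincreasing, and \eqref{est} gives $|V|\,|Z^H|\leq3|dv(Z)|$. By \eqref{bounds}, its horizontal length is therefore at most
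\[
\ell=3\int_{-1}^1\frac{dt}{\sqrt{c\,\dist(t,\Sigma)}}<\infty .
\]
The constant $\ell_1=\ell+2LC_1$ does not depend on $r$. Fix $r$ so large that the numbers \eqref{large} all exceed $\ell_1$.

Consider any broken trajectory in $D\times[-L,L]$. If it misses $\supp P$, then $ds(Z)=1$ along it, so its horizontal length is at most $2LC_1$. Suppose it meets $\supp P$. The levels $s=\pm(L-1)$ are crossed only upwards, so its part between them is connected. This part stays in $G$, since leaving would require horizontal length greater than $\ell$. The rest lasts for time at most $2$. In both cases the horizontal length is at most $\ell_1<\epsilon$.

\smallskip\noindent
\textbf{The wall.} Suppose that a broken trajectory runs from $E\times\{-L\}$ to $D\times\{L\}$. By the previous step it stays where $\chi_1=1$. The function $h=s+Kv$ is negative at its start and positive at its end. But where $h=0$ and $\chi_1=1$ we have $|s|\leq K$, and so $P=-\kappa s=\kappa Kv$. There \eqref{est} and \eqref{K} give
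\[
dh(Z)\leq2-K\left(\kappa v^2+\tfrac12|V|^2\right)<0 .
\]
So $h$ cannot pass from negative to positive values, a contradiction.

\smallskip\noindent
\textbf{Zeros.} All zeros lie in $\supp P$. By \eqref{est}, they lie on the vertical lines over the finitely many critical points of $v$ in $\supp\chi_1$. In $G$ such a line is invariant, and $Z=(1-Pv)\partial_s$ on it. By Sard's theorem we can choose $\kappa$ so that $1-Pv$ has only simple zeros on each line. At such a zero $\mu=v\neq0$, and the linearization of $Z$ has a nonzero real eigenvalue in the vertical direction.

Let $T$ be the induced map on the horizontal quotient, and let $S$ be the Hessian of $v$, which is invertible. Linearizing \eqref{est} gives $|T\zeta+S\zeta|\leq\frac12|S\zeta|$, so $\langle S\zeta,T\zeta\rangle<0$ for $\zeta\neq0$. Thus $\langle S\zeta,\zeta\rangle$ strictly decreases along the nonzero orbits of $e^{tT}$, and $T$ has no eigenvalue on the imaginary axis. Hence $\beta$ is admissible.

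\smallskip\noindent
\textbf{Tameness.} A trajectory that stays in the plug for infinite time meets $\supp P$, and so it eventually stays in $G$. Its horizontal projection has finite length and speed at least $\frac12|V|$, so it converges to a critical point $w_0$ of $v$. If $Z(w_0,s_0)\neq0$, then $ds(Z)$ has constant sign near $(w_0,s_0)$, so the trajectory eventually crosses the level $s_0$ in at most one direction. This applies to all but finitely many $s_0$, so $s$ converges too. The limit point is a zero, which proves (T1).

A closed broken trajectory likewise lies in $G$. Then $v$ is constant on it, so by \eqref{est} it lies in one vertical line, and hence it is constant. This proves (T2).
\end{proof}

\section{Weinstein cobordisms}
To decide where the plugs go, we construct a Lyapunov function that is allowed to jump across finitely many transverse balls. The balls play the role of the blocking collections of \cite{EP,Wilson}.

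\begin{lemma}\label{balls}
Let $\beta$ be an admissible form on a compact manifold $X$, with $Z$ pointing out along $\partial X$. Then there are finitely many disjoint transverse balls $D_i\subset\Int X$, a compact set $F\subset\bigcup\Int D_i$, and a bounded smooth function $\psi$ on $X-F$ such that $d\psi(Z)>0$ wherever $Z\neq0$.
\end{lemma}

\begin{proof}
The zeros are hyperbolic, so there is a smooth function $\psi_0$ on $X$ with $d\psi_0(Z)>0$ on a punctured neighborhood of each zero and near $\partial X$. Then $Y=\{Z\neq0,\ d\psi_0(Z)\leq0\}$ is a compact subset of $\Int X$.

Fix a nondecreasing function $\theta(s)$ with $\theta=0$ near $0$, $\theta'(1)>0$, and $\theta=1$ for $s\geq2$. Each point of $Y$ lies at height $1$ in the interior of a flow box $B\times[0,3]\subset\Int X$ over a transverse ball $B$. Choose $\rho\geq0$ supported in $\Int B$ and positive at that point. Finitely many of the open sets $\{\rho\theta'>0\}$ cover $Y$. We treat the corresponding boxes one at a time.

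For $w\in\supp\rho$, the segment $\{w\}\times[2,3]$ meets the balls already chosen in finitely many points. So there are a ball $B_w\subset B$ around $w$ and an open interval $I_w\subset(2,3)$ such that $B_w\times I_w$ misses them. Write $\rho$ as a finite sum of functions $\rho_k\geq0$ supported in $\Int B_{w_k}$, and choose distinct heights $s_k\in I_{w_k}$. Add the balls $B_{w_k}\times\{s_k\}$ to our collection, and add the sets $\supp\rho_k\times\{s_k\}$ to $F$. The function
\[
g(w,s)=\theta(s)\sum_{k:\,s<s_k}\rho_k(w),
\]
extended by zero, is bounded, and it is smooth off $F$. There it satisfies $dg(Z)=\rho\theta'\,ds(Z)\geq0$. Let $\psi$ be $\psi_0$ plus a large multiple of the sum of these functions $g$ over all the boxes.
\end{proof}

\begin{proposition}\label{zigzag}
Every closed contact manifold $(M,\xi)$ bounds a compact manifold with a tame form that induces $\xi$ and whose characteristic field points outwards. Consequently, there are contact manifolds $\emptyset=N_0,N_1,\dots,N_k=M$ such that for each $j$ either $N_{j-1}\to N_j$ or $N_j\to N_{j-1}$.
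\end{proposition}

\begin{proof}
Take $(X,\beta)$ from Lemma~\ref{admissible}, and $D_i,F,\psi$ from Lemma~\ref{balls}. Thicken the $D_i$ to disjoint flow boxes $D_i\times[-1,1]\subset\Int X$, with $D_i=D_i\times\{0\}$. Choose compact sets $E_i\subset\Int D_i$ whose interiors cover $F$. On the compact set $D_i-\Int E_i$ we have $\psi(w,1)>\psi(w,-1)$. By uniform continuity there are $\delta,\epsilon>0$ such that, for all $i$ and all $w,w'\in D_i$,
\begin{equation}\label{gain}
\psi(w',1)\geq\psi(w,-1)+\delta\qquad\text{if } w\notin E_i \text{ and } \dist(w,w')<\epsilon .
\end{equation}
By (i), in the $i$th box $\beta=e^h\alpha$ for some function $h$. Replace it there by $e^h$ times the form that Proposition~\ref{plug} provides for $(D_i,E_i,\epsilon)$, with the $s$--interval rescaled to $[-1,1]$. The new form is admissible, and we check that it is tame.

Outside the boxes the flow is unchanged, so $\psi$ increases along it. A broken trajectory can enter a box only through the bottom, and can leave only through the top. Each time it crosses a box, $\psi$ gains at least $\delta$, by Proposition~\ref{plug} and \eqref{gain}. So a closed broken trajectory lies in a single box, where it is constant because the plug is tame. This proves (T2).

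Since $\psi$ is bounded, every trajectory crosses the boxes only finitely many times. If it stays in $X$ for infinite time, it therefore ends up inside one box or outside all of them. In the first case it converges because the plug is tame. In the second, $\psi$ is a strict Lyapunov function for it, so its limit set is a connected set of zeros, that is, a single zero. This proves (T1). The last statement now follows from Lemma~\ref{readoff}.
\end{proof}

\subsection{Symplectic caps}
This subsection is not needed for Theorem~\ref{main}. We first reorder the handles, as in Lazarev's stacking construction \cite{Laz}.

\begin{proposition}\label{fillable}
Every closed contact manifold $M$ admits a Weinstein cobordism to a connected contact manifold that bounds a Weinstein domain.
\end{proposition}

\begin{proof}
Suppose the chain in Proposition~\ref{zigzag} contains $N'\leftarrow N\to N''$. The two attaching spheres have dimension at most $n-1$ in the $(2n-1)$--manifold $N$, so a generic contact isotopy of one makes them disjoint. Attaching both handles gives $N'\to N'''\leftarrow N''$. After finitely many such exchanges the chain reads $\emptyset\to\dots\to\widehat N\leftarrow\dots\leftarrow M$. Attach $1$--handles to make $\widehat N$ connected.
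\end{proof}

\begin{proof}[Proof of Theorem~\ref{caps}]
The boundary of a Weinstein domain is Stein fillable \cite[Theorem~13.5]{CE}, and a Stein domain embeds symplectically in a closed K\"ahler manifold \cite[Theorem~3.2]{LM}. So the manifold $\widehat N$ above has a connected cap. Gluing this cap to the cobordism of Proposition~\ref{fillable} shows that every closed contact manifold, connected or not, has a connected cap.

As in \cite{ConEt}, we obtain more caps by inserting Weinstein domains. Let $W$ be the plumbing of two disk cotangent bundles of the $n$--torus. The two zero sections have self-intersection $0$ and meet once, so they span a hyperbolic plane in the intersection form of $W$. Cap off the disjoint union of $M$ and $k$ copies of $\partial W$, and then fill in $k$ copies of $W$. The result is a cap for $M$ whose intersection form has rank at least $2k$ and, when $n$ is even, has $b_n^+\geq k$. A blow-up preserves this rank when $n$ is odd, and preserves $b_n^+$ when $n$ is even. As $k$ is arbitrary, the theorem follows.
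\end{proof}

In dimension $3$, caps with unbounded $b_2^+$ were constructed differently by Kasuya and Oba \cite{KO}.

\subsection{Surgery presentations}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $S$ for the standard contact sphere, and take the chain $N_0,\dots,N_k$ of Proposition~\ref{zigzag}. The manifolds $N_j\sqcup S$ lead from $S$ to $M\sqcup S$. A step given by a handle of positive index is an isotropic or a coisotropic surgery. A step given by a $0$--handle creates or deletes a standard sphere. Since $S\# S=S$, deleting this sphere amounts to an isotropic surgery on an $S^0$ joining it to the extra copy of $S$, and creating it is the inverse coisotropic surgery. One more isotropic surgery on an $S^0$ turns $M\sqcup S$ into $M\# S=M$.
\end{proof}

\begin{remark}
Proposition~\ref{fillable} shows that the isotropic surgeries can all be done first, as in \cite{ConEt}. If $M$ is connected, then cancelling the superfluous $0$--handles against $1$--handles in the domain and in the cobordism also makes every intermediate manifold connected.
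\end{remark}

\end{document}
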